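\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ag}{\mathfrak{a}}
\newcommand{\kg}{\mathfrak{k}}
\newcommand{\sg}{\mathfrak{s}}
\newcommand{\tg}{\mathfrak{t}}
\newcommand{\zg}{\mathfrak{z}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Sr}{\mathrm{S}}
\newcommand{\Ad}{\operatorname{Ad}}
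\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pa}{\partial}

\begin{document}

\title{\Large\bf Products of one-parameter subgroups\\ and chains of subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Left-invariant metrics built from a chain of subalgebras of a compact Lie
algebra are known to have geodesics which are products of one-parameter
subgroups. We prove the converse for all compact groups whose simple factors
have rank one. The number of factors in the product is arbitrary, no extra
symmetry is assumed, and the metric may be replaced by any homogeneous
polynomial Hamiltonian. The answer is given in terms of rooted forests.
The proof rests on a structure theorem valid for every compact group: such a
Hamiltonian is a polynomial in action variables which are integral over the
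symmetric algebra. We also solve the problem for all invariant metrics on
Ledger--Obata spaces and for the diagonal metrics on $SO(n)$.
\end{abstract}

\section{Introduction}\label{sec:int}

Let $G$ be a compact connected Lie group, and identify its Lie algebra $\g$ with
$\g^*$ by an invariant inner product. A real homogeneous polynomial $H$ on $\g$
of degree $d\geqslant1$ is a left-invariant Hamiltonian on $T^*G=G\times\g$,
with the equations of motion
\begin{equation}\label{motion}
g^{-1}\dot g=\nabla H(x),\qquad \dot x=[x,\nabla H(x)].
\end{equation}
By the \emph{trajectory} with initial momentum $x\in\g$ we mean the curve $g(t)$
given by the solution starting at $(e,x)$. If $H=\frac12\la Qx,x\ra$ with $Q$
positive definite, the trajectories are the geodesics of the left-invariant
metric $\la Q^{-1}\cdot,\cdot\ra$. Other symmetric operators $Q$ give
pseudo-Riemannian geodesics and normal sub-Riemannian geodesics.

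Already for $G=SU(2)$ the system \eqref{motion} is the Euler top, which in
general requires elliptic functions. There is, however, a classical source of
elementary solutions. Take a chain of subalgebras
\begin{equation}\label{chain}
\g=\g_0\supset\g_1\supset\dots\supset\g_s
\end{equation}
and let $H$ be a polynomial in the invariants of $\g_0,\dots,\g_s$. Then every
trajectory is a product of one-parameter subgroups,
\begin{equation}\label{product}
g(t)=\exp(tX_0)\exp(tX_1)\cdots\exp(tX_s).
\end{equation}
The commutative algebras attached to \eqref{chain} are the classical
counterparts of the Gelfand--Tsetlin subalgebras; see Thimm~\cite{Th} and
Guillemin and Sternberg~\cite{GS}. The corresponding Euler equations were
studied by Bogoyavlensky~\cite{Bo}. For $\g=\su(2)^n$ the construction yields the
bending flows of Kapovich and Millson~\cite{KM} and the spin systems of
Steinigeweg and Schmidt~\cite{SS}.

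Geodesics of the form \eqref{product} were investigated by Arvanitoyeorgos and
Souris \cite{AS1,AS2} as a generalization of homogeneous geodesics; see
\cite{Ar} for a survey of this area and its open problems. Souris~\cite{So} gave
a sufficient condition, for any number of factors, and produced examples from
series of subgroups. Sub-Riemannian versions are due to Jovanovi\'c,
\v{S}ukilovi\'c and Vukmirovi\'c~\cite{JSV}, and Bykov and Kuzovchikov~\cite{BK}
integrated the nested metrics on flag manifolds.

These works lead to the converse problem: to find all metrics whose geodesics
are products of one-parameter subgroups. For $SU(2)$ the answer can be read off
from Euler's solution; see also \cite{ABI,EFR} for the complex geodesics in this
case. The special case of geodesic orbit metrics on Ledger--Obata spaces was
settled by Nikolayevsky and Nikonorov~\cite{NN}. The classifications of
algebraically integrable metrics on $SO(4)$ and $SO(n)$ in \cite{AM,Ha} concern
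nondegenerate metrics and abelian functions. We know of no earlier converse,
with an unrestricted number of factors, for a semisimple group of rank greater
than one.

In this paper we solve the problem for all groups with the Lie algebra
\begin{equation}\label{rankone}
\g=\su(2)^n\oplus\RR^k.
\end{equation}
Identify $\su(2)$ with $\RR^3$ equipped with the vector product, and write
$x=(x_1,\dots,x_n,z)$. For $J\subset\{1,\dots,n\}$ put $x_J=\sum_{j\in J}x_j$.
A \emph{forest} is a family $\Fc$ of nonempty subsets of $\{1,\dots,n\}$ which
contains all one-element subsets and in which any two members are nested or
disjoint. Denote by $\Ac(\Fc)$ the algebra generated by
\begin{itemize}
\item the polynomials $|x_J|^2$ with $J\in\Fc$,
\item the third coordinates of the vectors $x_J$, where $J$ is maximal in $\Fc$,
\item the coordinates of $z$.
\end{itemize}
A \emph{trigonometric polynomial} is a finite sum $\sum c_\omega e^{i\omega t}$
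with real frequencies $\omega$. Borrowing a term from submanifold geometry
\cite{CDV}, we say that a curve in $G$ is of \emph{finite type} if all matrix
elements of finite-dimensional representations are trigonometric polynomials
along it.

\begin{thm}\label{thm:main}
Suppose that $\g$ is given by \eqref{rankone}. The following conditions on a
real homogeneous polynomial $H$ are equivalent.
\begin{enumerate}
\item[(i)] For a set of initial momenta of positive measure, the trajectory is a
finite product of one-parameter subgroups.
\item[(ii)] Every trajectory is a product of at most $n+1$ one-parameter
subgroups.
\item[(iii)] Every trajectory is of finite type.
\item[(iv)] After a rotation of each vector $x_j$, we have $H\in\Ac(\Fc)$ for
some forest $\Fc$.
\end{enumerate}
\end{thm}

Nothing is assumed in (i) about the way the factors, or their number, depend on
the momentum.

We begin with an arbitrary compact group. In Section~\ref{sec:act} we show that
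a Hamiltonian with property (iii) is a polynomial in algebraic action variables
without poles (Theorem~\ref{thm:action}). The passage to a Galois covering on
which commuting flows generate a torus action is familiar from \cite{GS} and
from Knop's work~\cite{Kn} on collective motion. There the covering comes from a
given group action, whereas we have to recover the group from a single flow.
In Section~\ref{sec:irr} we attach a subalgebra to each irreducible Galois module
of action variables, and we identify the module when the simple ideals of this
subalgebra have rank one. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:cl}.

Finally, in Section~\ref{sec:app} we treat two families in which simple factors
of arbitrary rank occur: the invariant metrics on Ledger--Obata spaces and the
diagonal metrics on $SO(n)$. We do not obtain the classification of \emph{all}
left-invariant metrics on groups with simple factors of higher rank; see
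Remark~\ref{rem:open}.

\section{Action variables}\label{sec:act}

In this section and the next, $G$ is any compact connected Lie group.

\subsection{Preliminaries}

Let $\Oc$ be the algebra of matrix elements of $G$. It is the coordinate ring of
the connected algebraic group $G_{\CC}$. Let $\Sr$ be the algebra of complex
polynomials on $\g$, let $F$ be its field of fractions and $\Fb$ an algebraic
closure of $F$. The canonical Poisson bracket on $\Oc\otimes\Sr$ is given by
\[
\{p,p'\}=\la x,[\nabla p,\nabla p']\ra,\qquad
\{p,f\}=\frac{d}{dt}\Big|_{t=0}f\big(g\exp t\nabla p(x)\big),\qquad \{f,f'\}=0
\]
for $p,p'\in\Sr$ and $f,f'\in\Oc$. The derivation $D=\{H,\cdot\}$ is the time
derivative along \eqref{motion}. The bracket and the Euler derivation
$\mathcal E$ in the variable $x$ extend uniquely to the field of fractions of
the domain $\Oc\otimes\Fb$, and the extensions commute with the Galois group of
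$\Fb/F$. An element $c$ is \emph{homogeneous of degree} $m$ if
$\mathcal Ec=mc$. An element of $\Fb$ which Poisson commutes with $\Oc$ has zero
gradient and so is constant.

The functions $y_\xi=\la\Ad_gx,\xi\ra$ with $\xi\in\g$ Poisson commute with $\Fb$
and generate the left translations. Hence, for any field $F\subset L\subset\Fb$,
their centralizer in the field of fractions of $\Oc\otimes L$ equals $L$. If
$(e_a)$ is an orthonormal basis of $\g$, then
\begin{equation}\label{xy}
\la x,\xi\ra=\sum_a y_{e_a}\la e_a,\Ad_g\xi\ra.
\end{equation}

Fix a faithful self-dual unitary representation $\pi$ of $G$ and regard it as a
matrix over $\Oc$. Its entries generate $\Oc$, and the entries of $\Ad_g$ are
linear combinations of products of two of them.

\begin{prop}\label{prop:ft}
The following conditions on $H$ are equivalent.
\begin{enumerate}
\item[(a)] The trajectory is of finite type for a set of initial momenta of
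positive measure.
\item[(b)] All trajectories are of finite type.
\item[(c)] There is a finite decomposition $\pi=\sum_\eta\pi_\eta$ into nonzero
matrices over $\Oc\otimes\Fb$, indexed by distinct elements $\eta\in\Fb$, such
that $D\eta=0$ and $D\pi_\eta=i\eta\,\pi_\eta$.
\end{enumerate}
The decomposition in {\rm(c)} is unique. The elements $\eta$ are homogeneous of
degree $d-1$ and are permuted by the Galois group. If $L$ is the field they
generate over $F$, then $\pi_\eta$ is a matrix over $\Oc\otimes L$. Every point of
a dense open subset of $\g$ lies in a ball $U$ such that $L$ embeds over $F$ into
the meromorphic functions on $U$, and all $\eta$ become real-valued.
\end{prop}

\begin{proof}
We have $D^k\pi=\pi\,a_k(x)$, where $a_k$ is a matrix of homogeneous polynomials
of degree $k(d-1)$. The matrices $a_k(x)$ are the derivatives of the analytic
function $\pi(g(t))$ at $t=0$. Let $\Sigma_m$ be the set of $x\in\g$ for which
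the sequences $(a_{k+j}(x))_{k\geqslant0}$ with $j=0,\dots,m$ are linearly
dependent. This is an algebraic subset. It consists of those $x$ for which
$\pi(g(t))$ is annihilated by a nonzero differential operator with constant
coefficients of order at most $m$. As $\pi(g(t))$ is bounded, the minimal such
operator has simple and purely imaginary characteristic roots. So the trajectory
is of finite type if and only if $x$ lies in some $\Sigma_m$.

Condition (a) gives $\Sigma_m=\g$ for some $m$, and so does (c). In particular,
each of them implies (b), and (b) trivially implies (a). Now take the least $m$
with $\Sigma_m=\g$. There are unique $c_0,\dots,c_m\in F$ with $c_m=1$ and
\[
\sum_{j=0}^m c_j\,D^{k+j}\pi=0\qquad\text{for all } k\geqslant0.
\]
By uniqueness, $c_j$ is homogeneous of degree $(m-j)(d-1)$. Applying $D$ and
using the minimality of $m$, we get $Dc_j=0$. For generic real $x$ the polynomial
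$p(T)=\sum c_jT^j$ specializes to the characteristic polynomial of the minimal
operator. Hence $p$ has simple roots $i\eta$, and on a small ball around such a
point the $\eta$ are real analytic functions. Applying $D$ and $\mathcal E$ to
$p(i\eta)=0$ we find $D\eta=0$ and $\mathcal E\eta=(d-1)\eta$. The Lagrange
interpolation polynomials for the roots of $p$, evaluated at $D$ and applied to
$\pi$, give the decomposition (c). It is unique because eigenvectors of $D$ with
distinct eigenvalues killed by $D$ are linearly independent.
\end{proof}

If these conditions hold, we call $H$ a \emph{Hamiltonian of finite type} and
call the elements $\eta$ its \emph{frequencies}. For generic $x\in U$ we then have
\begin{equation}\label{expand}
\pi(g(t))=\sum_\eta e^{it\eta(x)}\,\pi_\eta(e,x).
\end{equation}

\subsection{Frequency derivations}

Let $H$ be of finite type. Denote by $W$ the Galois group of $L/F$, by $\Lambda$
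the additive group generated by the frequencies, and by $E$ the field of
fractions of $\Oc\otimes L$. For $\eta\in\Lambda$ put
\[
E_\eta=\{f\in E\mid Df=i\eta f\}.
\]
Thus $E_0$ is the field of first integrals, and each $E_\eta$ is one-dimensional
over $E_0$. Choose a basis $\eta_1,\dots,\eta_l$ of the free abelian group
$\Lambda$ and nonzero elements $\zeta_j\in E_{\eta_j}$. Their monomials have
distinct eigenvalues, so they are algebraically independent over $E_0$.
By \eqref{xy}, the field $E$ is generated by $E_0$ and the entries of $\pi$.
Therefore $E=E_0(\zeta_1,\dots,\zeta_l)$.

Expand elements of $E$ into iterated Laurent series in the $\zeta_j$. The
derivation $D$ acts termwise, so $Du$ always has zero constant term. This shows
that
\begin{equation}\label{nosec}
u\in E,\quad Du\in E_0\qquad\Longrightarrow\qquad Du=0.
\end{equation}
Introduce the field
\[
Z=\{c\in L\mid \{c,E_0\}=0\}.
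\]
It is $W$-stable and contains $H$. Since $H\in E_0$, we have $Z\subset E_0$, so
that $Z$ is Poisson commutative.

\begin{prop}\label{prop:der}
We have $\Lambda\subset Z$. There are derivations $\pa_\eta$ of $Z$, additive in
$\eta\in\Lambda$, such that
\begin{equation}\label{defder}
\{c,f\}=i\,(\pa_\eta c)\,f\qquad\text{for}\quad c\in Z,\ f\in E_\eta.
\end{equation}
They commute with each other and lower the degree of homogeneous elements by
one. Moreover, $\pa_\eta H=\eta$ and $w\,\pa_\eta w^{-1}=\pa_{w\eta}$ for $w\in W$.
\end{prop}

\begin{proof}
Let $b\in E_0$ and $0\ne f\in E_\eta$. The Jacobi identity gives
\[
D\big(\{b,f\}/f\big)=i\{b,\eta\}\in E_0.
\]
By \eqref{nosec} both sides vanish. Hence $\eta\in Z$ and
$\{E_0,E_\eta\}\subset E_\eta$. For $c\in Z$ the operator $\{c,\cdot\}$ is
$E_0$-linear, so \eqref{defder} defines $\pa_\eta c\in E_0$. This expression is a
derivation in $c$ and is additive in $\eta$. The identity
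$\{b,\{c,f\}\}=\{c,\{b,f\}\}$ now reads $\{b,\pa_\eta c\}=0$. Taking $b=y_\xi$ we
find $\pa_\eta c\in L$, and so $\pa_\eta c\in Z$.

For nonzero $f\in E_\eta$ and $f'\in E_{\eta'}$ put $u=\{f,f'\}/(ff')$. The Jacobi
identity gives
\[
\{c,u\}=[\pa_\eta,\pa_{\eta'}]\,c,\qquad c\in Z.
\]
For $c=H$ this and \eqref{nosec} show that $u\in E_0$. Then the left hand side
vanishes for every $c\in Z$, so the derivations commute.

The bracket has degree $-1$, whence $[\mathcal E,D]=(d-1)D$. Together with
$\mathcal E\eta=(d-1)\eta$, this implies that $\mathcal E$ preserves $E_\eta$.
Applying $\mathcal E$ to \eqref{defder} we obtain the statement on degrees. The
last two relations are immediate from \eqref{defder}.
\end{proof}

Let $\Dc$ be the real span of the $\pa_\eta$. The group $W$ acts on $\Dc$
faithfully, because the elements $\pa_\eta H=\eta$ generate $L$ over $F$.
Realize $L$ by functions on a ball $U$ as in Proposition~\ref{prop:ft}. Complex
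conjugation then acts on $E$, respects the bracket and takes $E_\eta$ to
$E_{-\eta}$. By \eqref{defder} it commutes with all $\pa_\eta$. In particular, the
complex span $\Dc_{\CC}$ is the complexification of the real $W$-module $\Dc$.

By a \emph{divisor} of $L$ we shall mean a discrete valuation $v$ of $L$ lying
over the valuation of $F$ defined by an irreducible polynomial in $\Sr$. Its
inertia group $\Gamma\subset W$ is cyclic. An element $c\in L$ is integral over
$\Sr$ if and only if $v(c)\geqslant0$ for all divisors $v$.

\begin{prop}\label{prop:reg}
If $v$ is a divisor of $L$, then every $\pa\in\Dc$ preserves the ring
$Z_v=\{c\in Z\mid v(c)\geqslant0\}$.
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{weak}
\pa\,(Z_v^{\Gamma})\subset Z_v\qquad\text{for all }\pa\in\Dc_{\CC}.
\end{equation}
The extension $L^\Gamma/F$ is unramified at $v$, so the valuation ring $B$ of
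$L^\Gamma$ is stable under the partial derivatives with respect to $x$. Hence,
for $c\in Z_v^\Gamma$, the operator $\{c,\cdot\}$ preserves $\Oc\otimes B$, and
\[
\{c,\cdot\}^k\,\pi=\sum_\eta(i\,\pa_\eta c)^k\,\pi_\eta
\]
is a matrix over $\Oc\otimes B$ for every $k$. Collect the terms with the same
value $\mu=i\,\pa_\eta c$. The resulting coefficients $\pi^{(\mu)}$ are nonzero.
By the Vandermonde determinant, $\mu^k\pi^{(\mu)}$ is a linear combination of a
fixed number of the matrices $\{c,\cdot\}^{k+j}\pi$, with coefficients in $L$
independent of $k$. So $k\,v(\mu)$ is bounded below, and $v(\mu)\geqslant0$. This
proves \eqref{weak}.

If $\Gamma$ is trivial we are done, so let $m=|\Gamma|>1$. The group $\Gamma$
acts faithfully on $Z$ and trivially on the residue field $\kappa$ of $Z_v$. Thus
$v$ is nontrivial on $Z$, and we normalize it so that $v(Z^\times)=\ZZ$. By
averaging, choose a uniformizer $\varpi\in Z$ on which $\Gamma$ acts by a
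character $\chi$. This character is faithful, since an automorphism of finite
order which is trivial on the associated graded ring is trivial. Therefore
\[
Z_v=\bigoplus_{j=0}^{m-1}Z_v^\Gamma\,\varpi^j,\qquad
\operatorname{gr}Z=\kappa[s,s^{-1}],
\]
where $s$ is the class of $\varpi$.

Let $\pa\in\Dc_{\CC}$ be a nonzero eigenvector of $\Gamma$. Apply \eqref{weak} to
$Z_v^\Gamma$, and in particular to $\varpi^m$. It follows that the \emph{order}
$o=\min_{c\ne0}\big(v(\pa c)-v(c)\big)$ exists and $o\geqslant-m$. The leading term
of $\pa$ is a nonzero derivation of $\operatorname{gr}Z$ of the form
\[
s^{o}\Big(a\,s\frac{\pa}{\pa s}+\tau\Big),\qquad a\in\kappa,\quad
\tau\in\operatorname{Der}\kappa,
\]
and $\Gamma$ acts on $\pa$ by $\chi^o$. Every element of $\kappa$ lifts to
$Z_v^\Gamma$, so \eqref{weak} gives $\tau=0$ whenever $o<0$. Consequently $\pa$
preserves $Z_v$ as soon as $o\geqslant-1$.

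Suppose that $o<0$, so that $a\ne0$. Let $\pa'$ be any other nonzero eigenvector,
with the data $o',a',\tau'$. The two leading terms commute. Evaluating their
commutator on $\kappa$, we get $a\,o'\tau'=0$. If $o'\ne0$, then $\tau'=0$ and
$a'\ne0$, and evaluation on $s$ gives $aa'(o'-o)=0$. Thus $o'\in\{0,o\}$. So the
only characters of $\Gamma$ which can occur in $\Dc_{\CC}$ are $1$ and $\chi^o$.
This representation is faithful and real, hence $\chi^o$ is a faithful real
character. Therefore $m=2$ and $o$ is odd. As $o\geqslant-2$, we get $o=-1$.
Thus every eigenvector preserves $Z_v$, and the eigenvectors span $\Dc_{\CC}$.
\end{proof}

\subsection{Structure theorem}

Let $\overline\Sr$ be the integral closure of $\Sr$ in $\Fb$. Call
$I\in\overline\Sr$ \emph{totally real} if, for every $x\in\g$, each homomorphism
$\overline\Sr\to\CC$ extending the evaluation at $x$ takes $I$ to a real number.
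Equivalently, the minimal polynomial of $I$ has only real roots at every
$x\in\g$.

\begin{defin}
An \emph{action space} is a finite-dimensional Galois-stable real subspace
$\ag\subset\overline\Sr$ with the following properties. Its elements are totally
real, are homogeneous of degree one and Poisson commute with each other.
Furthermore, there is a finite decomposition into nonzero matrices over
$\Oc\otimes\Fb$,
\begin{equation}\label{weights}
\pi=\sum_{\nu\in\Omega}\pi_\nu,\qquad \Omega\subset\ag^*,\qquad
\{I,\pi_\nu\}=i\,\nu(I)\,\pi_\nu\quad\text{for } I\in\ag.
\end{equation}
\end{defin}

Any Galois-stable subspace of an action space is again an action space.

\begin{thm}\label{thm:action}
A real homogeneous polynomial $H$ is of finite type if and only if it is a
polynomial in the elements of an action space $\ag$. One can take for $\ag$ the
real span of the elements $\pa_{\eta_1}\cdots\pa_{\eta_{d-1}}H$ with
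$\eta_1,\dots,\eta_{d-1}\in\Lambda$. This space Poisson commutes with all
polynomial first integrals of $H$.
\end{thm}

\begin{proof}
If $H$ is a polynomial in the elements of an action space, then \eqref{weights}
yields condition (c) of Proposition~\ref{prop:ft}.

Conversely, let $H$ be of finite type and define $\ag$ as in the statement. Then
$\ag$ is a $W$-stable subspace of $Z$, which gives the commutativity statements.
By Proposition~\ref{prop:reg}, all iterated derivatives of $H$ along $\Dc$ are
integral over $\Sr$. They are real-valued on each ball $U$. As $\ag$ is
$W$-stable and the balls cover a dense set, the elements of $\ag$ are totally
real. They have degree one. The derivatives of order $d$ are integral and have
degree zero, so they are real constants. Hence $I\mapsto\pa_\eta I$ is a real
linear form on $\ag$, and \eqref{defder} gives \eqref{weights}.

An element of $Z$ killed by $\Dc$ commutes with $\Oc$. If it is homogeneous of
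positive degree, it is therefore zero. So the map $\ag\to\Dc^*$ sending $I$ to
the form $\pa\mapsto\pa I$ is injective. Its image is the span of the derivatives
of order $d-1$ of the polynomial $P(\pa)=\pa^dH/d!$ on $\Dc$. A homogeneous
polynomial of degree $d$ is a polynomial in its derivatives of order $d-1$.
Substituting the corresponding elements of $\ag$, we obtain $H'\in\RR[\ag]$ of
degree $d$ with the same derivatives of order $d$ as $H$. By the observation at
the beginning of this paragraph, the derivatives of $H-H'$ of orders
$d-1,\dots,1,0$ vanish in turn. Thus $H=H'$.
\end{proof}

\section{Irreducible action spaces}\label{sec:irr}

Let $\ag\ne0$ be an action space. The Galois group $W$ of $F(\ag)/F$ acts on it
faithfully and preserves the set $\Omega$. Choose a $W$-invariant inner product
on $\ag$ and an orthonormal basis $I_1,\dots,I_l$. The element
\begin{equation}\label{q}
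q=\tfrac12\,(I_1^2+\dots+I_l^2)=\tfrac12\la Qx,x\ra
\end{equation}
is $W$-invariant and integral over $\Sr$. It is therefore a quadratic form on
$\g$, and $Q$ is positive semidefinite since the $I_j$ are totally real. The
Hamiltonian $q$ is of finite type, with the frequencies
\[
I_\nu=\sum_{j=1}^l\nu(I_j)\,I_j,\qquad\nu\in\Omega.
\]
No nonzero element of $\ag$ commutes with $\Oc$, so $\Omega$ spans $\ag^*$ and the
$I_\nu$ span $\ag$. Thus, when Section~\ref{sec:act} is applied to $H=q$, we have
$L=F(\ag)$, and the action space of Theorem~\ref{thm:action} is $\ag$ itself.

\begin{prop}\label{prop:refl}
Every nontrivial element of the inertia group of a divisor of $F(\ag)$ acts on
$\ag$ as a reflection.
\end{prop}

\begin{proof}
Let $\sigma\ne1$ be such an element. Normalize the divisor $v$ on $Z$ as before,
and put $\ag_v=\{I\in\ag\mid v(I)>0\}$. This space contains $(\sigma-1)\ag$, so it
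suffices to show that $\dim\ag_v\leqslant1$.

For each nonzero $I\in\ag_v$ there is $\pa\in\Dc$ with $\pa I=1$. Since $\pa$
preserves $Z_v$, this forces $v(I)=1$. Fix such a pair and suppose that
$I'\in\ag_v$ satisfies $\pa I'=0$. Write $I'=cI$ with $c\in Z_v$. Then
$c=-I\,\pa c$, whence $v(I')\geqslant2$ and so $I'=0$.
\end{proof}

\begin{prop}\label{prop:sub}
The image $\kg$ of the operator $Q$ is a Lie subalgebra of $\g$.
\end{prop}

\begin{proof}
Let $D=\{q,\cdot\}$. The coefficients of the polynomial
\[
\prod_{\nu\in(\Omega+\Omega)\cup\{0\}}(T-iI_\nu)=T^m+c_{m-1}T^{m-1}+\dots+c_1T
\]
are $W$-invariant and integral, so they lie in $\Sr$. By \eqref{xy}, every linear
form $\ell$ on $\g$ satisfies
\begin{equation}\label{linrel}
D^m\ell+c_{m-1}D^{m-1}\ell+\dots+c_1D\ell=0.
\end{equation}
Let $z\in\ker Q$. The $I_j$ are totally real and $q(z)=0$, so they all vanish
over $z$. Hence $c_j(z)=0$ for all $j$. The vector field $x\mapsto[x,Qx]$ vanishes
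at $z$, and so $D^j\ell$ vanishes at $z$ for $j\geqslant1$. The linear part of this
field at $z$ is $(\ad z)\,Q$. Taking the differential of \eqref{linrel} at $z$, we
obtain $((\ad z)\,Q)^m=0$.

The skew-symmetric operator $Q^{1/2}(\ad z)\,Q^{1/2}$ is then nilpotent, hence
zero. This means that $\la z,[Qu,Qu']\ra=0$ for all $u,u'\in\g$. Thus
$[\kg,\kg]\subset(\ker Q)^\perp=\kg$.
\end{proof}

To identify $\ag$ we shall compare the frequencies of the velocity with those of
the momentum.

\begin{lem}\label{lem:growth}
Let $h(t)$ be a smooth curve in $SU(2)$ such that $R(t)=\Ad h(t)$ is a
trigonometric polynomial with the largest frequency $\omega>0$. Then
$h^{-1}\dot h$ is a trigonometric polynomial all of whose frequencies are less
than $\omega$.
\end{lem}

\begin{proof}
The operator $\ad(h^{-1}\dot h)=R^T\dot R$ is a trigonometric polynomial. Hence
$h$ extends to an entire function with $\det h=1$. Together with the constants,
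the products of two entries of $h$ span the same space as the entries of $R$.
Put $b(t)=e^{-i\omega t/2}h(t)$. Then $b\otimes b$ is a trigonometric polynomial
with nonpositive frequencies and a nonzero constant term.

Let $t=-is$ and $s\to+\infty$. The Hermitian norm $|b|$ tends to a positive limit,
while $\dot b\otimes b+b\otimes\dot b\to0$. The squared norm of the last expression
is at least $2|b|^2|\dot b|^2$, so $\dot b\to0$. The adjugate of a $2\times2$ matrix
is linear in the matrix, and therefore
\[
h^{-1}\dot h=\frac{i\omega}{2}+e^{i\omega t}\operatorname{adj}(b)\,\dot b
=o(e^{\omega s}).
\]
This excludes the frequencies $\geqslant\omega$.
\end{proof}

For a subalgebra $\sg\subset\g$ we write $x_{\sg}$ for the orthogonal projection of
$x$ to $\sg$.

\begin{thm}\label{thm:irr}
Suppose that $\ag$ is an irreducible $W$-module and that every simple ideal of
$\kg$ is isomorphic to $\su(2)$. Then $\ag$ is spanned either by a real linear
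form, or by $|x_{\sg}|$ for a subalgebra $\sg\cong\su(2)$.
\end{thm}

\begin{proof}
Consider the flow of $q$. Its trajectories lie in the connected subgroup $K$ with
the Lie algebra $\kg$, and
\begin{equation}\label{xk}
x_{\kg}(t)=\Ad_{g(t)}^{-1}x_{\kg},\qquad g^{-1}\dot g=Q\,x_{\kg}(t).
\end{equation}
If $\kg$ is abelian, then $g(t)=\exp tQx$. The frequencies are real linear forms
in $x$. They span $\ag$, so $W$ is trivial and the claim follows.

Otherwise write $\kg=\zg\oplus\sg_1\oplus\dots\oplus\sg_p$, where $\zg$ is the center,
$\sg_j\cong\su(2)$ and $p\geqslant1$. Let $R_j(t)$ be the restriction of
$\Ad_{g(t)}$ to $\sg_j$. By \eqref{expand}, for $x$ in a small ball $U$ we have
\[
R_j(t)=\sum_\omega e^{it\omega}A_{j,\omega},
\]
where $\omega$ runs over a finite subset of $\ag$ and the $A_{j,\omega}$ are
matrices over $F(\ag)$. Shrink $U$ so that the functions $\omega$ are strictly
ordered on it and the nonzero $A_{j,\omega}$ are analytic and nowhere zero. Let
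$\omega_*$ be the largest frequency occurring in any of the $R_j$, say in $R_1$.
The $R_j$ are real and not all constant, so $\omega_*>0$.

We claim that all frequencies of $Q\,x_{\kg}(t)$ are less than $\omega_*$. Its
component in $\sg_j$ is zero if $R_j$ is constant. If not, lift $g(t)$ to the
universal covering of $K$ and apply Lemma~\ref{lem:growth} to the $j$-th factor.
For the component in $\zg$, decompose $\pi$ into irreducible $K$-modules. The
determinant of $\pi(g(t))$ on each of them is a trigonometric polynomial of
modulus one, hence a single exponential. So the trace of $Q\,x_{\kg}(t)$ on each
of these modules is constant. Since $\pi$ is faithful, these traces determine the
component in $\zg$, which is therefore constant. The claim is proved.

The operator $Q$ is invertible on $\kg$, so $\omega_*$ does not occur in
$x_{\kg}(t)$ either. Put $\sg=\sg_1$ and $A=A_{1,\omega_*}$. Then \eqref{xk} gives
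$A^Tx_{\sg}=0$, and the relation $R_1^TR_1=1$ gives $A^TA=0$. Thus a nonzero column
$u$ of $A$ is a vector over $F(\ag)$ with $\la u,u\ra=\la u,x_{\sg}\ra=0$. Such a
vector is an eigenvector of $\ad x_{\sg}$, and the eigenvalue is a nonzero
constant multiple of $r=|x_{\sg}|$. We conclude that
\[
r\in F(\ag).
\]

Suppose that $r\notin\ag$. Since $r^2$ is an invariant of $\kg$, the element $r$
is a first integral of $q$. So it commutes with $\ag\subset Z$. Furthermore,
$\{r,x_{\sg}\}=0$ and $\{r,\pi\}=\pi\,d\pi(x_{\sg})/r$, where the matrix
$d\pi(x_{\sg})/r$ is diagonalizable with constant imaginary eigenvalues. Hence
$\ag\oplus\RR r$ is an action space, and it generates the same field $F(\ag)$.

The quadratic form $r^2$ has rank three and so is irreducible. The extension
$F(r)/F$ ramifies along it. Therefore the inertia group of a divisor of $F(\ag)$
over $r^2$ contains an element $\sigma$ with $\sigma r=-r$. By
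Proposition~\ref{prop:refl}, $\sigma$ is a reflection of $\ag\oplus\RR r$. As it
preserves $\ag$, it acts trivially on $\ag$. This contradicts $r\in F(\ag)$.
Thus $r\in\ag$, and $\ag=\RR r$ by irreducibility.
\end{proof}

\begin{remark}\label{rem:open}
Theorem~\ref{thm:action} and Propositions~\ref{prop:refl} and \ref{prop:sub} hold
for every compact group. We expect that, for any irreducible action space, the
form $q$ is an invariant of $\kg$. Our argument does not prove this when $\kg$ has
a simple ideal of rank at least two, because an isotropic vector orthogonal to
$x$ is then no longer forced to be an eigenvector of $\ad x$.
\end{remark}

\section{Classification theorem}\label{sec:cl}

We first recall why a chain gives the formula \eqref{product};
cf. \cite{Th,Bo,So,JSV}.

\begin{prop}\label{prop:chain}
If $H$ is a polynomial in the invariants of the subalgebras \eqref{chain}, then
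every trajectory has the form \eqref{product} with $X_j\in\g_j$.
\end{prop}

\begin{proof}
An invariant of $\g_j$ commutes with all polynomials in $x_{\g_j}$. So the
invariants of all terms of the chain commute with each other and are conserved.
The solution of \eqref{motion} through a given point therefore coincides with the
solution for a Hamiltonian $p_0+\dots+p_s$, where $p_j$ is an invariant of $\g_j$.
The vector $X_j=\nabla p_j(x)$ lies in $\g_j$, depends only on $x_{\g_j}$ and
commutes with it. The flow of $p_j$ is thus
\[
(g,x)\mapsto\big(g\exp tX_j,\ \Ad_{\exp(-tX_j)}x\big),
\]
and it leaves $X_j,\dots,X_s$ unchanged. It remains to apply these commuting
flows in the order $j=0,\dots,s$.
\end{proof}

Now let $\g$ be given by \eqref{rankone}, with the standard inner product. The
projection of a simple subalgebra to each factor $\su(2)$ is either zero or an
isomorphism. Hence every simple subalgebra $\sg$ is isomorphic to $\su(2)$, and
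$|x_{\sg}|$ is a constant multiple of
\begin{equation}\label{twisted}
\Big|\sum_{j\in J}\rho_jx_j\Big|,\qquad\rho_j\in SO(3),
\end{equation}
for a nonempty set $J$, which we call the \emph{support}.

\begin{lem}\label{lem:nest}
Let $u=x_J$ and $u'=\sum_{j\in J'}\rho_jx_j$. If $|u|^2$ and $|u'|^2$ Poisson
commute, then $J$ and $J'$ are nested or disjoint. If $J'\subset J$, then all the
$\rho_j$ are equal.
\end{lem}

\begin{proof}
Up to a nonzero factor, the bracket equals
\[
\sum_{j\in J\cap J'}\la u,\ \rho_j^{-1}u'\times x_j\ra.
\]
If the sets meet and neither contains the other, then $u$, $u'$ and the $x_j$ with
$j\in J\cap J'$ are independent variables, so the sum is nonzero. Now let
$J'\subset J$. Take distinct $j,l\in J'$, put $\rho=\rho_j^{-1}\rho_l$ and set all
other vectors to zero. The sum becomes
\[
\big\la x_j+x_l,\ (1-\rho^{-1})(\rho x_l\times x_j)\big\ra.
\]
Its part quadratic in $x_j$ is $-\la\rho x_j,\rho x_l\times x_j\ra$. This vanishes
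identically only if $\rho x_j$ is always proportional to $x_j$, that is, if
$\rho=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly, (ii) implies (i). A product of one-parameter subgroups is a curve of
finite type, so (i) implies (iii) by Proposition~\ref{prop:ft}.

Assume (iv); the rotations of the $x_j$ are inner automorphisms and may be
ignored. Start with the partition of $\{1,\dots,n\}$ into one-element sets.
Introduce the remaining members of $\Fc$ one at a time in order of increasing
size, each time merging the blocks contained in the new member. There are at most
$n-1$ steps. To each partition attach the sum of $\RR^k$ and the diagonal copies
of $\su(2)$ in its blocks. Complete the chain by the abelian subalgebra spanned by
$\RR^k$ and the third basis vectors of the last diagonal copies. We get at most
$n+1$ subalgebras, and each generator of $\Ac(\Fc)$ is an invariant of one of
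them. Proposition~\ref{prop:chain} gives (ii).

Finally, assume (iii). Let $\ag$ be the action space of
Theorem~\ref{thm:action}, and decompose it into irreducible Galois modules.
Theorem~\ref{thm:irr} applies to each of them. Thus
\begin{equation}\label{decomp}
\ag=\RR r_1\oplus\dots\oplus\RR r_p\oplus\{\la x,\xi\ra\mid\xi\in\tg\},
\end{equation}
where the $r_a$ have the form \eqref{twisted}. The subspace $\tg\subset\g$ is an
abelian subalgebra, since $\ag$ is commutative. The $r_a^2$ are pairwise
non-proportional irreducible polynomials, so the square-free monomials in the
$r_a$ are linearly independent over $F$. As $H\in F$, it is a polynomial in the
$r_a^2$ and the linear forms from $\tg$.

Apply Lemma~\ref{lem:nest} to each pair $r_a,r_b$, after rotating the $x_j$ so
that one of the two is untwisted. We find that the supports are distinct, and
nested or disjoint. Together with the one-element sets they form a forest $\Fc$.
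Rotate the $x_j$ so that the $r_a$ with maximal supports take the form $|x_J|$.
By the second part of the lemma, all the $r_a$ then have this form.

Each $\xi\in\tg$ preserves all the $r_a^2$ and so normalizes the corresponding
diagonal subalgebras. Hence the components $\xi_j$ coincide as $j$ runs over a
maximal member $J$ of $\Fc$. Since $\tg$ is abelian, these common components lie on
a line depending only on $J$. A simultaneous rotation of the $x_j$ with $j\in J$
takes this line to the third axis and does not change the $r_a$. We now have
$H\in\Ac(\Fc)$.
\end{proof}

\begin{cor}\label{cor:quad}
A quadratic Hamiltonian on \eqref{rankone} satisfies the conditions of
Theorem~\ref{thm:main} if and only if, after rotations of the $x_j$, it has the form
\[
H=\sum_{J\in\Fc}c_J\,|x_J|^2+H_0,\qquad c_J\in\RR,
\]
where $H_0$ is a quadratic form in the linear generators of $\Ac(\Fc)$. In
particular, its restriction to each factor $\su(2)$ has a repeated eigenvalue.
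\qed
\end{cor}

\begin{example}
Let $G=SO(4)$ or $SU(2)\times SU(2)$, and let $h_j$ be the third coordinate of
$x_j$. Up to conjugation, the metrics whose geodesics are products of
one-parameter subgroups form the two families
\begin{align*}
H&=c_1|x_1|^2+c_2|x_2|^2+c_3h_1^2+c_4h_1h_2+c_5h_2^2,\\
H&=c_1|x_1|^2+c_2|x_2|^2+c_3|x_1+x_2|^2+c_4(h_1+h_2)^2.
\end{align*}
So three factors always suffice.
\end{example}

\begin{example}
It is not enough to impose the finite type condition on the momentum alone. Take
$\g=\su(2)\oplus\RR^2$, let $u_1,u_2,u_3$ be the coordinates of $x_1$, and put
$H=z_1u_1+z_2u_2$. The vector $x_1(t)$ rotates uniformly, so it is a trigonometric
polynomial. However, $H$ is not of the form given in Corollary~\ref{cor:quad}.
Hence almost no trajectory is a product of one-parameter subgroups.
\end{example}

\section{Ledger--Obata spaces and diagonal metrics}\label{sec:app}

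Let $H=\frac12\la Qx,x\ra$ be of finite type on an arbitrary compact group, and
suppose that $Q$ preserves the Lie algebra of a closed connected subgroup. The
trajectories with initial momenta in this subalgebra stay in the subgroup, so the
restriction of $H$ is again of finite type. This allows us to apply
Theorem~\ref{thm:main} in higher rank.

Let $K$ be a compact connected simple Lie group with the Lie algebra $\kg$. The
\emph{Ledger--Obata space} $K^{n+1}/\operatorname{diag}K$ is identified with
$K^n$ by the map
\begin{equation}\label{lo}
(g_1,\dots,g_{n+1})\mapsto(g_1g_{n+1}^{-1},\dots,g_ng_{n+1}^{-1}).
\end{equation}
Its $K^{n+1}$-invariant metrics become the left-invariant metrics on $K^n$ with
the Hamiltonians
\[
H=\tfrac12\sum_{j,l=1}^nq_{jl}\,\la x_j,x_l\ra,\qquad x_j\in\kg,
\]
where the matrix $(q_{jl})$ is positive definite; see \cite{NN}.

\begin{thm}\label{thm:lo}
The geodesics through the origin of an invariant metric on
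$K^{n+1}/\operatorname{diag}K$ are orbits of finite products of one-parameter
subgroups of $K^{n+1}$ if and only if $H=\sum_{J\in\Fc}c_J|x_J|^2$ for a forest
$\Fc$.
\end{thm}

\begin{proof}
The condition is sufficient by Proposition~\ref{prop:chain}, applied to the chain
of sums of diagonal copies of $\kg$ defined by $\Fc$.

Conversely, the map \eqref{lo} takes a product of one-parameter subgroups to a
curve of finite type. So $H$ is of finite type. Choose a subalgebra
$\su(2)\subset\kg$ and restrict $H$ to $\su(2)^n$. The restriction is of finite type
and has the same coefficients $q_{jl}$, up to a common factor. The coordinates of
$x_1+\dots+x_n$ are its first integrals, and by Theorem~\ref{thm:action} they
commute with the action space \eqref{decomp}. Hence the $r_a^2$ and the linear
forms in $\ag$ are invariant under simultaneous rotations of all $x_j$. It follows
that $\tg=0$ and that each $r_a$ equals $|x_J|$ for its support $J$. By
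Lemma~\ref{lem:nest} the supports are nested or disjoint, and $H$ is a linear
combination of the $r_a^2$.
\end{proof}

Our last application concerns the diagonal Hamiltonians on $SO(n)$,
\begin{equation}\label{diag}
H=\tfrac12\sum_{j<l}q_{jl}\,x_{jl}^2,\qquad x=(x_{jl})\in\so(n),
\end{equation}
which include the free $n$-dimensional rigid body. Put $q_{lj}=q_{jl}$ and regard
these numbers as the colors of the edges of a complete graph.

We shall use two results on graphs with at least two vertices. By Gallai's theorem
\cite{Ga,GySi}, if an edge coloring of a complete graph has no triangle with three
distinct colors, then the vertices can be divided into at least two classes so that
all edges between any two given classes have one color, and at most two colors
occur between classes. By Seinsche's theorem~\cite{Se}, if a graph has no induced
path on four vertices, then the graph or its complement is disconnected.

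\begin{thm}\label{thm:diag}
All trajectories of \eqref{diag} are finite products of one-parameter subgroups if
and only if there are a forest $\Fc$ and real numbers $c_J$ such that
\[
q_{jl}=\sum_{J\in\Fc,\ j,l\in J}c_J\qquad\text{for all } j\ne l.
\]
\end{thm}

\begin{proof}
If the condition holds, then $H$ is a linear combination of the quadratic
invariants of the subalgebras $\so(J)$ with $J\in\Fc$. The sums of these subalgebras
over the blocks of successively finer partitions form a chain, and
Proposition~\ref{prop:chain} applies.

Conversely, let $H$ be of finite type. Its restrictions to the coordinate
subalgebras $\so(3)$ and $\so(4)$ are of finite type, and we apply the last statement
of Corollary~\ref{cor:quad} to them. For $\so(3)$ it says that no triangle has three
distinct colors. The restriction of $H$ to a simple ideal of $\so(4)$ has eigenvalues
proportional to
\[
q_{12}+q_{34},\qquad q_{13}+q_{24},\qquad q_{14}+q_{23},
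\]
so two of these sums coincide. This rules out four vertices on which a path has a
color $\alpha$ and the other three edges have a color $\beta\ne\alpha$, because the
sums would be $2\alpha$, $2\beta$ and $\alpha+\beta$.

Take a partition given by Gallai's theorem and choose a vertex in each class. On
the chosen vertices, the edges of one color form a graph with no induced path on
four vertices. By Seinsche's theorem, the set $\{1,\dots,n\}$ therefore splits into
two nonempty parts such that all edges between them have the same color $c$.
Subtract $c$ from all the $q_{jl}$. This preserves both restrictions on the coloring
and removes the terms linking the two parts. Put $c_{\{1,\dots,n\}}=c$ and repeat
the argument in each part.
\end{proof}

\end{document}
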